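\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\ovp}{\bar{p}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\tl}{\widetilde{\mathcal{L}}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newenvironment{proof}{\noindent{\textbf{Proof.}}}{$\blacksquare$\vskip \belowdisplayskip}

\begin{document}

\title{A Proof that Maximum Likelihood Phylogenies\\ are Hard to Approximate within $1.013$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The log-likelihood of the best evolutionary tree is known to be hard to
approximate, but only within a factor of about $1.004$. We prove that every
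factor below $77/76>1.013$ is NP-hard to achieve. This holds with or without
the root term, for any number of states, and on sequences of logarithmic
length. The same construction raises the hardness of the Steiner tree problem
in graphs from $96/95$ to $69/68$. We also show that the factor $2$ is
achievable for maximum likelihood.
\end{abstract}

\section{Introduction}

The likelihood approach to phylogeny~\cite{Ne71,Fe81} asks for the tree and
the edge parameters under which a set of aligned sequences is most probable.
Chor and Tuller~\cite{CT06} and Roch~\cite{Ro06} proved independently that this
problem is $\NP$-hard. How well it can be approximated is much less clear.
For the two-state model, Roch ruled out some unspecified ratio $1+c$ for a
modified log-likelihood, from which the contribution of the root has been
removed. Chor and Tuller~\cite{CT05} obtained the explicit ratio $1.00175$. One
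can reach about $1.004$ by passing the vertex cover instances of~\cite{CC06}
through the reductions of~\cite{DJS86} and~\cite{Ro06}. On the algorithmic side,
Foroughmand-Araabi and Goliaei~\cite{FG26} recently achieved the ratio
$2\ln 4+\eps\approx 2.77$. Their table of known results records no hardness
gap for the unmodified log-likelihood, or for more than two states.

Here we improve both ends. We show that no ratio below $77/76$ is achievable
unless $\PP=\NP$, for either version of the log-likelihood and for any number of
states, and that a minimum spanning tree achieves the ratio $2$. The hard
instances have only $O(\log n)$ characters on $n$ taxa. On them, the likelihood
itself is hard to approximate within a factor exponential in the size of the
alignment. The exact threshold, between $77/76$ and $2$, remains open.

For background on phylogenetics, see~\cite{SS03}. Our proof goes through maximum
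parsimony, which is the Steiner tree problem in the Hamming cube;
see~\cite{HL08,FGK25} for earlier explicit lower bounds. Even for Steiner trees in
arbitrary graphs, the best lower bound we are aware of is the ratio $96/95$ of
Chleb\'{\i}k and Chleb\'{\i}kov\'a~\cite{CC08}. We improve it to $69/68$.

\textsc{Remark.} Several ingredients are borrowed. That constant sites push
likelihood towards parsimony is due to Tuffley and Steel~\cite{TS97}, and our
estimate on small trees follows Roch~\cite{Ro06}. Cutting a tree into bounded
pieces is standard for Steiner trees~\cite{BD97} and is applied to likelihood
in~\cite{FG26}. We shorten sequences with the superimposed codes of~\cite{KS64};
see~\cite{Tr00,FGK25} for earlier hardness results in logarithmic dimension.
Our encoding of hypergraphs extends the encoding of graphs in~\cite{DJS86}.
Reducing from H\aa stad's linear equations, with expanders enforcing consistency,
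is the method of~\cite{PV06,Th03,CC08}. The main new point is that these
expanders need only resist a bounded number of patterns of violated equations,
each occupying half of the positions. This makes degree five sufficient.

\section{Definitions and Results}

Fix an integer $r\geq 2$. We work in the symmetric model with state space
$\mathbb{Z}_r$, which is the Cavender-Farris model for $r=2$ and the
Jukes-Cantor model for $r=4$. Its parameters are a tree $T$ with leaf set $[n]$
and a number $p_e\in[0,1-1/r]$ for each edge $e$. An arbitrary root receives a
uniform state. Each edge $e$ adds to the state an independent increment, which is
$0$ with probability $1-p_e$ and is otherwise uniform among the nonzero elements.
The two ends of a path then differ with probability $p$, where
\begin{equation}\label{eq:path}
1-\frac{r}{r-1}\,p=\prod_{e \text{ on the path}}\Big(1-\frac{r}{r-1}\,p_e\Big).
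\end{equation}
Thus a path acts as a single edge, whose parameter is at least each of its $p_e$.

A character is a map $\chi:[n]\to\mathbb{Z}_r$. For data
$X=(\chi_1,\ldots,\chi_k)$, the log-likelihood and the modified log-likelihood are
\[
\lcal(X;T,\bfp)=-\sum_{i=1}^k\ln\prob[\chi_i\,|\,T,\bfp],
\qquad
\tl(X;T,\bfp)=-\sum_{i=1}^k\ln\big(r\,\prob[\chi_i\,|\,T,\bfp]\big).
\]
Note that $r\,\prob[\chi\,|\,T,\bfp]$ is the probability that the leaves agree
with $\chi$ up to adding a common constant. This event depends only on the
increments. In particular, every term of $\tl$ is nonnegative. The maximum
likelihood (ML) problem is to minimize $\lcal$, or equivalently $\tl$, over
$(T,\bfp)$. We write $\lcal^*(X)$ and $\tl^*(X)$ for the minima.

The parsimony score $l(\chi,T)$ is the least number of edges on which the state
changes, over all extensions of $\chi$ to the vertices of $T$. Put
$l(X,T)=\sum_i l(\chi_i,T)$. The maximum parsimony (MP) problem is to find a tree
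attaining $l^*(X)=\min_T l(X,T)$. A character is \emph{binary} if it takes values
in $\{0,1\}$. Its score then does not depend on $r$, since all nonzero states in an
extension can be replaced by $1$.

In both problems we may assume that all internal vertices have degree $3$.
Conversely, when constructing a tree we may allow any degrees and place taxa at
internal vertices. Indeed, one can insert edges that carry no change, delete
unlabelled leaves, and suppress vertices of degree $2$.

Roch's reduction appends polynomially many constant sites to the data. The root
term $k\ln r$ then dominates $\lcal$, and no gap for $\lcal$ survives. We instead
superimpose the characters, so that a small but constant fraction of the entries
is nonzero, and we compare likelihood with parsimony separately on bounded pieces
of the tree. The ratio $77/76$ comes from a new lower bound for parsimony.

\begin{definition}
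A $\rho$-approximation algorithm for a minimization problem runs in polynomial
time and always outputs a feasible solution of value at most $\rho$ times the optimum.
\end{definition}

\begin{theorem}\label{theo:1}
Let $r\geq 2$ and $\rho<77/76$. Unless $\PP=\NP$, ML has no $\rho$-approximation
algorithm, either for $\lcal$ or for $\tl$, even on data consisting of
$k=O(\log n)$ binary characters. Moreover, there is a $c>0$ such that it is
$\NP$-hard to find $(T,\bfp)$ whose likelihood is at least $e^{-cnk}$ times the
maximum.
\end{theorem}
The last statement is optimal up to the value of $c$, since taking
$p_e=1-1/r$ on all edges gives likelihood $r^{-nk}$.

\begin{theorem}\label{theo:2}
Unless $\PP=\NP$, MP on binary characters has no $\rho$-approximation algorithm
with $\rho<77/76$, and the Steiner tree problem in weighted graphs has none with
$\rho<69/68$.
\end{theorem}

\begin{theorem}\label{theo:3}
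For every $r\geq 2$, ML has a $2$-approximation algorithm, for both $\lcal$ and $\tl$.
\end{theorem}

\section{Proof}

The hardness results rest on four propositions. The first passes from parsimony
to likelihood.

\begin{proposition}\label{prop:1}
Fix $r\geq 2$, an integer $B\geq 1$ and $\eps>0$. There are integers $q,n_0$ with
the following property. Let $X$ be binary data on $n\geq n_0$ leaves, in which
each leaf has state $1$ in at most $B$ characters, and let
$\lambda=\lceil\log_2(Bn)\rceil$. One can construct in polynomial time binary data
$Y$ on the same leaves, with $k=q\lambda$ characters, such that
\[
(l^*(X)-\eps n)\,\lambda\ln q\;\leq\;\tl^*(Y)\;\leq\;\lcal^*(Y)
\;\leq\;(l^*(X)+\eps n)\,\lambda\ln q .
\]
\end{proposition}

The next two concern a covering problem. Our hypergraphs $H$ have two kinds of
hyperedges $g$: pairs, of weight $w_g=5$, and triples, of weight $w_g=3$. We call
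$H$ \emph{linear} if any two hyperedges share at most one vertex. A \emph{cover}
assigns a value $y_v\in\{0,3,5\}$ to each vertex so that every hyperedge $g$
contains a vertex $v$ with $y_v\geq w_g$. Let $\tau(H)$ be the minimum of
$\sum_v y_v$ over all covers.

The data $X_H$ has one leaf for each hyperedge and one extra leaf $o$. It has a
character $(v,j)$ for each vertex $v$ and each $j\in\{1,\ldots,5\}$. In this
character, the leaves $g$ with $v\in g$ and $j\leq w_g$ have state $1$, and all
other leaves have state $0$. Each leaf has state $1$ in at most $10$ characters.

\begin{proposition}\label{prop:2}
If $H$ is linear, then $l^*(X_H)=\sum_g(|g|-1)w_g+\tau(H)$.
\end{proposition}

\begin{proposition}\label{prop:3}
Let $\eps>0$ be small. Given a linear hypergraph $H$ with exactly $4M$ triples and at most
$15M$ pairs, it is $\NP$-hard to distinguish $\tau(H)\leq(15+\eps)M$ from
$\tau(H)\geq(16.5-\eps)M$.
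\end{proposition}

The starting point is H\aa stad's theorem in its bounded-occurrence form, which
we quote.

\begin{proposition}[\cite{Ha01}; see also~\cite{PV06,CC06,CC08}]\label{prop:4}
For every $\delta\in(0,1/4)$ there is a $D$ for which the following is $\NP$-hard.
Given $m$ linear equations modulo $2$, each in three distinct variables and with
each variable in at most $D$ equations, distinguish whether some assignment
satisfies at least $(1-\delta)m$ equations, or every assignment satisfies at most
$(1/2+\delta)m$.
\end{proposition}

We begin with the construction for Proposition~\ref{prop:1}. Discard the all-$0$
characters of $X$, leaving at most $Bn\leq 2^\lambda$ characters $\chi_j$. Let
$K\geq 2$ be a large integer, let $\gamma=1/(2K^2B)$, and take an integer
$q>\max\{4^{1/\gamma},16K^2B\}$. Assign to each $\chi_j$ a word
$c_j\in[q]^\lambda$, so that any two words agree in at most $\gamma\lambda$
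positions. This can be done greedily, because each chosen word excludes at most
$2^\lambda q^{\lambda-\gamma\lambda}\leq 2^{-\lambda}q^\lambda$ words. The
running time is polynomial since $q^\lambda=n^{O(1)}$.

The data $Y$ has one character for each $(i,a)\in[\lambda]\times[q]$, namely the
leafwise OR of all $\chi_j$ with $c_j(i)=a$. An empty OR is all-$0$. Thus each
character of $X$ enters exactly $\lambda$ characters of $Y$. We need two claims.

\begin{claim}\label{claim:1}
If $n\geq q\ln r$, then
$\lcal^*(Y)\leq\lambda\,\big(l^*(X)\ln q+(B\ln r+5)n\big)$.
\end{claim}
\begin{proof}
Take a most parsimonious tree $T$ for $X$, with optimal extensions of its
characters. Their ORs are extensions of the characters of $Y$, with at most
$\lambda l^*(X)$ changes in total. Set $p_e=1/q$ on each of the fewer than $2n$
edges, and bound the likelihood from below by the probability of these extensions.
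This gives
\[
\lcal(Y;T,\bfp)\leq k\ln r+\lambda l^*(X)\ln(qr)-2nk\ln(1-1/q).
\]
The first term is at most $\lambda n$ and the last is at most $4\lambda n$.
Finally $l^*(X)\leq Bn$, as one sees by giving state $0$ to all internal vertices.
\end{proof}

For a set $S$ of leaves, let $T_S$ be the subtree spanned by $S$, with vertices of
degree $2$ suppressed. Let $\bfp_S$ be its parameters, given by~(\ref{eq:path}),
and let $X_S,Y_S$ be the restrictions of the data to $S$.

\begin{claim}\label{claim:2}
For all $(T,\bfp)$ and all $S$ with $|S|\leq 2K$,
\[
\tl(Y_S;T_S,\bfp_S)\geq\Big(1-\frac1K\Big)\lambda\;l(X_S,T_S)\,\ln\frac{q}{16K^2B}.
\]
\end{claim}
\begin{proof}
Put $\mu=(1-1/K)\lambda\,l(X_S,T_S)$, so that $\mu\leq 2KB\lambda$. Let $\ovp$ be
the largest entry of $\bfp_S$. We may assume $\mu>0$. We may also assume
$\ovp>0$, since otherwise the left-hand side is infinite.

At most $2KB$ characters of $X$ are nonzero on $S$. Hence at least
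$k-2KB\lambda\geq k/2$ characters of $Y_S$ are all-$0$. By~(\ref{eq:path}), some two
leaves of $S$ differ with probability at least $\ovp$. So each of these characters
contributes at least $-\ln(1-\ovp)\geq\ovp$ to $\tl$.

Now let $\chi_j$ be nonzero on $S$. Of the $\lambda$ characters of $Y$ that it
enters, at most $2KB\gamma\lambda=\lambda/K$ are entered by another character that
is nonzero on $S$. The others coincide with $\chi_j$ on $S$. Producing this
pattern, up to a common constant, requires at least $l_j=l(\chi_j|_S,T_S)$ nonzero
increments among fewer than $4K$ edges. This has probability at most
$(4K\ovp)^{l_j}$. Since all contributions to $\tl$ are nonnegative, we get
\[
\tl(Y_S;T_S,\bfp_S)\geq\frac{k\ovp}{2}+\mu\ln\frac{1}{4K\ovp}
\geq\mu\ln\frac{k\ovp}{2\mu}+\mu\ln\frac{1}{4K\ovp}
=\mu\ln\frac{k}{8K\mu}\geq\mu\ln\frac{q}{16K^2B},
\]
where the second step uses $z\geq\ln z$.
\end{proof}

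\begin{proof} \textbf{(Proposition~\ref{prop:1})}
Fix $(T,\bfp)$ and root $T$ in the middle of an edge. As long as $K$ or more
leaves remain, take a lowest vertex with at least $K$ remaining leaves below it,
and cut off its subtree. Together with the leftover, this partitions $[n]$ into at
most $n/K+1$ sets $S$ of size at most $2K$, which span disjoint subtrees.

If the leaves agree with a character up to a constant, then so do the leaves in
each $S$. The latter events depend on disjoint sets of increments, so they are
independent. Therefore
\[
\tl(Y;T,\bfp)\geq\sum_S\tl(Y_S;T_S,\bfp_S).
\]
Next, join one leaf of each $T_S$ to a new vertex having state $0$ in every
character. The resulting tree shows that
$l^*(X)\leq\sum_S l(X_S,T_S)+B(n/K+1)$. Put
$\theta=(1-1/K)(1-\ln(16K^2B)/\ln q)\in(0,1)$. Claim~\ref{claim:2} and
$l^*(X)\leq Bn$ give
\[
\frac{\tl^*(Y)}{\lambda\ln q}\geq\theta\big(l^*(X)-B(n/K+1)\big)
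\geq l^*(X)-(1-\theta)Bn-B(n/K+1).
\]
Choosing $K$, then $q$, then $n_0$ large enough proves the lower bound. The upper
bound follows from Claim~\ref{claim:1} once $\eps\ln q\geq B\ln r+5$.
\end{proof}

For Proposition~\ref{prop:2}, we use Fitch's algorithm~\cite{Fi71,SS03} in the
following form. Fix a tree $T$ for $X_H$, delete the leaf $o$, and root the rest
at the former neighbor $z_0$ of $o$. For a character $\alpha$, put
$\phi_\alpha=+1$ at leaves in state $1$ and $\phi_\alpha=-1$ at leaves in state
$0$. At a vertex $z$ with children $z',z''$, put
\[
\phi_\alpha(z)=\mathrm{sgn}\big(\phi_\alpha(z')+\phi_\alpha(z'')\big)\in\{-1,0,1\}.
\]
These values stand for the Fitch sets $\{0\}$, $\{0,1\}$, $\{1\}$. Then
$l(\alpha,T)$ is the number of vertices whose children have values $+1$ and $-1$,
plus one if $\phi_\alpha(z_0)=+1$.

Call a connected component of $\{z:\phi_\alpha(z)=+1\}$ an \emph{$\alpha$-cluster}.
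A vertex of value $+1$ is the top of its cluster exactly when it is $z_0$ or its
sibling has value $-1$. Hence \emph{$l(\alpha,T)$ equals the number of
$\alpha$-clusters}. Say that a leaf $g$ \emph{shares} $\alpha$ if it lies in an
$\alpha$-cluster together with another leaf.

\begin{claim}\label{claim:3}
If $H$ is linear and a leaf $g$ shares both $\alpha=(v,j)$ and $\beta=(v',j')$,
then $v=v'$.
\end{claim}
\begin{proof}
We first show that if $\phi_\alpha(z)+\phi_\beta(z)\geq 1$, then some leaf at or
below $z$ has state $1$ in both characters. This is clear if $z$ is a leaf.
Otherwise it suffices to show that a child of $z$ satisfies the same inequality.
If neither does, then the numbers $\phi_\alpha(z')+\phi_\alpha(z'')$ and
$\phi_\beta(z')+\phi_\beta(z'')$ have a nonpositive sum. So do their signs, which
is a contradiction.

Let $z$ be the lowest common ancestor of $g$ and another leaf of its
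$\alpha$-cluster, and define $\bar z$ likewise for $\beta$. By symmetry, assume
that $z$ is at or below $\bar z$. Let $z'$ be the child of $z$ on the side of $g$,
and let $z''$ be the other child. Then $\phi_\alpha(z'')=1$. Also
$\phi_\beta(z)=\phi_\beta(z')=1$, which forces $\phi_\beta(z'')\geq 0$. By the
first paragraph, some leaf at or below $z''$ is a hyperedge containing $v$ and $v'$. It
is different from $g$, which also contains both. Linearity gives $v=v'$.
\end{proof}

\begin{proof} \textbf{(Proposition~\ref{prop:2})}
Fix $T$. By Claim~\ref{claim:3}, we can choose $f(g)\in g$ for each hyperedge so
that $g$ shares only characters of the form $(f(g),j)$. Let
$y_v=\max\{w_g:f(g)=v\}$, with $\max\emptyset=0$. This is a cover. In the character
$(v,j)$, each $g\ni v$ with $j\leq w_g$ and $f(g)\neq v$ is the only leaf of its
cluster. If $j\leq y_v$, there is at least one further cluster. Summing over
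$(v,j)$ gives
\[
l(X_H,T)\geq\sum_g(|g|-1)w_g+\sum_v y_v\geq\sum_g(|g|-1)w_g+\tau(H).
\]
Conversely, let $y$ be an optimal cover. For each $v$, start a path at $o$ along
which the characters $(v,1),\ldots,(v,y_v)$ switch to $1$, one per edge. Attach
each leaf $g$ to the vertex at distance $w_g$ from $o$ on the path of some $v\in g$
with $y_v\geq w_g$. The attaching edge carries $(|g|-1)w_g$ changes, so the bound
is attained.
\end{proof}

It remains to prove Proposition~\ref{prop:3}. The next claim is the numerical
estimate behind our expanders. Write $z_+=\max\{z,0\}$,
$h(z)=-z\ln z-(1-z)\ln(1-z)$, and
\[
\eta(z)=h(z)+5z\ln z=4z\ln z-(1-z)\ln(1-z).
\]

\begin{claim}\label{claim:4}
Let $0<s\leq 3/10$ and $5s/3\leq a\leq(1+s)/2$. Put $a'=1+s-a$ and $u=10s/3$. Then
\[
\Phi(s,a)\equiv\eta(a)+\eta(a')-5s\ln s-2(u-a)_+^2-(u-a')_+^2<0 .
\]
\end{claim}
\begin{proof}
We show that $\Phi$ is convex in $a$, and then check the two endpoints.

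\emph{Convexity.} The last two terms are continuously differentiable, and together
they contribute at least $-6$ to the second derivative. So it suffices to show
$\eta''(a)+\eta''(a')\geq 6$. We have $\eta''(z)=4/z-1/(1-z)$. With
$P=(1-a)(1-a')$, this gives
\[
\eta''(a)+\eta''(a')=\frac{4(1+s)}{P+s}-\frac{1-s}{P}.
\]
The desired inequality thus reads $4(1+s)P-(1-s)(P+s)-6P(P+s)\geq 0$. Its left-hand
side is concave in $P$, and $P$ is monotone in $a$ on our interval. It is therefore
enough to verify it at the endpoints. At $a=(1+s)/2$,
\[
\eta''(a)+\eta''(a')=\frac{16}{1+s}-\frac{4}{1-s}\geq\frac{16}{1.3}-\frac{4}{0.7}>6 .
\]
At $a=5s/3$,
\[
\eta''(a)+\eta''(a')=\frac{9}{10s}+\frac{12}{3-2s}-\frac{3}{3-5s}.
\]
This equals $6$ at $s=3/10$, and its derivative in $s$ is at most $-10+24/2.4^2<0$.

\emph{The endpoint $a=(1+s)/2$.} Here $\Phi$ equals
$\Psi(s)=2\eta(a)-5s\ln s-(17s-3)_+^2/12$, and
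\[
\Psi'(s)=4\ln a+\ln(1-a)-5\ln s-\tfrac{17}{6}(17s-3)_+ .
\]
Except at $s=3/17$, we have $\Psi''(s)\leq 2/a-5/s\leq 4-50/3<-12$. At $s=0.26$,
where $a=0.63$, we find to four decimal places
\begin{align*}
\Psi(0.26)&\approx-1.5929+1.7512-0.1680=-0.0097,\\
\Psi'(0.26)&\approx-1.8481-0.9943+6.7354-4.0233=-0.1303.
\end{align*}
So $\Psi(0.26)<-0.009$ and $|\Psi'(0.26)|<0.14$. Hence
$\Psi(s)<-0.009+0.14^2/24<0$ for all $s\in(0,3/10]$.

\emph{The endpoint $a=5s/3$.} Here $u-a=5s/3$ and $a'=1-b$, with $b=2s/3\leq 1/5$.
We use
\[
-(1-a)\ln(1-a)\leq a-\tfrac12a^2,
\qquad
(1-b)\ln(1-b)\leq(1-b)\big(-b-\tfrac12b^2\big)\leq-b+\tfrac35b^2 .
\]
Dropping the last term of $\Phi$, we obtain
\begin{align*}
\frac{\Phi(s,5s/3)}{s}
&\leq\ln s+\frac{20}{3}\ln\frac53+\frac23\ln\frac32-1
-\Big(\frac{25}{18}+\frac{50}{9}-\frac{16}{15}\Big)s\\
&\leq\ln s+2.68-5.87s\;\leq\;1.68-\ln 5.87\;<\;0,
\end{align*}
since $\ln 5.87>1.76$.
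\end{proof}

For a set $C\subseteq[N]\times\{0,1\}$ and $b\in\{0,1\}$, write
$C^b=\{i:(i,b)\in C\}$.

\begin{claim}\label{claim:5}
Fix $\delta>0$ and an integer $F$. Let $N$ be even and large enough, and let
$\fcal$ be a family of at most $F$ subsets of $[N]$, each of size at most $N/2$.
There is a simple bipartite graph with sides $[N]\times\{0\}$ and
$[N]\times\{1\}$, and with at most $5N$ edges, having the following property. For
every vertex cover $C$ there is a $b\in\{0,1\}$ such that
\[
3\,|C^b\cap V|\leq 5\,(|C|-N+\delta N)\qquad\text{for all }V\in\fcal .
\]
\end{claim}
\begin{proof}
Enlarge the members of $\fcal$ to size exactly $N/2$. Take the union of five
independent uniform perfect matchings between the two sides, ignoring repeated
edges. Every vertex cover has at least $N$ vertices.

Suppose the property fails. Then there are a vertex cover $C$ and
$V_0,V_1\in\fcal$ with $3|C^b\cap V_b|>5(|C|-N+\delta N)$ for both $b$. In
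particular $|C|-N+\delta N<3N/10$. Add $\lfloor\delta N\rfloor$ vertices to $C$. We
obtain a vertex cover, still called $C$, such that
\begin{equation}\label{eq:bad}
|C|=(1+s)N,\qquad \frac{\delta}{2}\leq s\leq\frac{3}{10},\qquad
|C^b\cap V_b|\geq\frac{uN}{2}\quad(b=0,1),
\end{equation}
where $u=10s/3$. Let $a\leq a'$ be the two numbers $|C^b|/N$. Then $a+a'=1+s$ and
$5s/3\leq a\leq(1+s)/2$.

We bound the expected number of vertex covers satisfying~(\ref{eq:bad}). Fix
$V_0,V_1$ and the four cardinalities $|C^b|$, $|C^b\cap V_b|$; there are at most
$F^2(N+1)^4$ choices. The number of subsets of $[N]$ of size $aN$ that meet a given
half in $vN/2$ points, where $v\geq u$, is at most
\[
\exp\Big(N\,\frac{h(v)+h(2a-v)}{2}\Big)
\leq\exp\big(N[h(a)-2(v-a)^2]\big)
\leq\exp\big(N[h(a)-2(u-a)_+^2]\big),
\]
because $h''\leq-4$. The same bound holds for $a'$. A given $C$ covers a uniform
perfect matching exactly when the $(1-a)N$ uncovered vertices on one side are
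matched among the $a'N$ covered vertices on the other. By Stirling's formula, this
has probability
\[
\frac{(aN)!\,(a'N)!}{(sN)!\,N!}\leq N^{O(1)}\exp\big(N[a\ln a+a'\ln a'-s\ln s]\big).
\]
There are five independent matchings, so the expected number is at most
$F^2N^{O(1)}\exp(N\max\Phi)$. The maximum is over the compact region of
Claim~\ref{claim:4} with $s\geq\delta/2$, and hence is a negative constant. For
large $N$ the expectation is less than $1$.
\end{proof}

The next claim supplies the halves to which Claim~\ref{claim:5} will be applied.
Let $d_x$ be the number of equations containing the variable $x$.

\begin{claim}\label{claim:6}
In the second case of Proposition~\ref{prop:4}, for every assignment $\sigma$ there
is a set of at least $(1/2-19\delta)m$ equations, all violated by $\sigma$, in
which each variable $x$ occurs at most $d_x/2$ times.
\end{claim}
\begin{proof}
Flipping all variables exchanges satisfied and violated equations. So every
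assignment violates between $(1/2-\delta)m$ and $(1/2+\delta)m$ of them. Put
$\xi_E=1$ if $\sigma$ violates the equation $E$, and $\xi_E=-1$ otherwise. Let
$\Delta_x=\sum_{E\ni x}\xi_E$ and $U=\{x:\Delta_x>0\}$.

For $z\in[-1,1]$, flip each variable of $U$ independently with probability
$(1-z)/2$. The expected number of violated equations, minus that of satisfied
ones, is $\pi(z)=\sum_E\xi_Ez^{|E\cap U|}$. This polynomial has degree at most $3$,
and $|\pi|\leq 2\delta m$ on $[-1,1]$. Markov's inequality for polynomials of
degree $3$ states that $\max|\pi'|\leq 9\max|\pi|$ on this interval. Hence
\[
\sum_{x\in U}\Delta_x=\pi'(1)\leq 18\delta m .
\]
The variable $x$ lies in $(d_x+\Delta_x)/2$ violated equations. For each $x\in U$,
discard $\lceil\Delta_x/2\rceil\leq\Delta_x$ of them. The remaining violated
equations form the required set.
\end{proof}

\begin{proof} \textbf{(Proposition~\ref{prop:3})}
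Take a system from Proposition~\ref{prop:4} with $\delta=\eps/72$. Make $R$ copies
of each equation, where $R$ is a large even constant, and put $M=Rm$. For a
variable $x$, let $I_x$ be the set of copies containing $x$, and let
$N_x=|I_x|=Rd_x$. Then $\sum_xN_x=3M$. The vertices of $H$ are the $(x,i,b)$ with
$i\in I_x$ and $b\in\{0,1\}$.

Let $\fcal_x$ consist of the subsets of $I_x$ formed by all copies of at most
$d_x/2$ equations. Since $|\fcal_x|\leq 2^D$, Claim~\ref{claim:5} applies when $R$
is large enough in terms of $\delta$ and $D$. It gives a bipartite graph $G_x$ on
the vertices $(x,i,b)$. This graph has bounded size, so it can be found by
exhaustive search. The pairs of $H$ are the edges of all the $G_x$. There are at
most $15M$ of them.

For each copy $i$ of an equation in $x_1,x_2,x_3$, and each of its four solutions
$(b_1,b_2,b_3)$, add the triple
\[
\{(x_1,i,b_1),(x_2,i,b_2),(x_3,i,b_3)\}.
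\]
Two distinct solutions agree in exactly one coordinate. Triples from different
copies are disjoint, and a triple meets each $G_x$ in at most one vertex. So $H$ is
linear.

Suppose that $\sigma$ satisfies at least $(1-\delta)m$ equations. Give the value
$5$ to all vertices $(x,i,\sigma_x)$, at cost $15M$. This covers all pairs, and all
triples of satisfied copies. In a violated copy, the only uncovered triple is the
one complementary to $\sigma$, and we cover it at cost $3$. Hence
$\tau(H)\leq(15+3\delta)M$.

Suppose instead that we are in the second case of Proposition~\ref{prop:4}. Let $y$
be any cover, and let $n_3$ be the number of vertices of value $3$. The vertices of
value $5$ in $G_x$ form a vertex cover $C_x$ of $G_x$. Let $b_x$ be the side
provided for $C_x$ by Claim~\ref{claim:5}, and define $\sigma_x=1-b_x$. Apply
Claim~\ref{claim:6} to $\sigma$, and let $J$ be the set of all copies of the
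resulting equations. Then $|J|\geq(1/2-19\delta)M$ and
$V_x\equiv J\cap I_x\in\fcal_x$.

Consider a copy $i\in J$, in the variables $x_1,x_2,x_3$. It is violated by
$\sigma$, so $(b_{x_1},b_{x_2},b_{x_3})$ is one of its solutions. The corresponding
triple contains a vertex of value $3$ or $5$. These triples are disjoint, so
\[
|J|\leq n_3+\sum_x|C_x^{b_x}\cap V_x| .
\]
By the choice of $b_x$,
\begin{align*}
\sum_v y_v=3n_3+5\sum_x|C_x|
&\geq 3n_3+\sum_x\Big(5(1-\delta)N_x+3|C_x^{b_x}\cap V_x|\Big)\\
&\geq 15(1-\delta)M+3|J|\;\geq\;(16.5-72\delta)M .
\end{align*}
This is the required bound.
\end{proof}

\begin{proof} \textbf{(Theorem~\ref{theo:1})}
Take $H$ from Proposition~\ref{prop:3}, and put
\[
W=\sum_g(|g|-1)w_g\leq 5\cdot 15M+6\cdot 4M=99M .
\]
The data $X_H$ has $n$ leaves, where $4M\leq n\leq 20M$. Instances with $n<n_0$ can
be solved directly, so we may apply Proposition~\ref{prop:1} to $X_H$ with $B=10$.
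By Proposition~\ref{prop:2}, it is $\NP$-hard to distinguish
\[
\lcal^*(Y)\leq\big(W+(15+21\eps)M\big)\lambda\ln q
\qquad\text{from}\qquad
\tl^*(Y)\geq\big(W+(16.5-21\eps)M\big)\lambda\ln q .
\]
As $\tl^*\leq\lcal^*$, this is a gap for both objectives. For small $\eps$, its
ratio is at least $(115.5-21\eps)/(114+21\eps)$, which tends to $77/76$ as
$\eps\to 0$. The likelihood of a given $(T,\bfp)$ can be evaluated in polynomial
time~\cite{Fe81}, so a better approximation would distinguish the two cases.

For the last statement, fix $\eps=1/100$. The two thresholds then differ by more
than $M\lambda\ln q\geq cnk$, where $c=(\ln q)/(20q)$.
\end{proof}

\begin{proof} \textbf{(Theorem~\ref{theo:2})}
The statement on MP follows from Propositions~\ref{prop:2} and~\ref{prop:3} and the
bound $W\leq 99M$.

For Steiner trees, we build a graph from $H$. Its terminals are a root $o$ and the
hyperedges $g$. For each vertex $v$ of $H$, add nonterminals $v_3$ and $v_5$, an
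edge $ov_3$ of length $3$, and an edge $v_3v_5$ of length $2$. Join each $g$ to
$v_{w_g}$, for every $v\in g$, by an edge of length $w_g$. A cover $y$ yields a
Steiner tree of length at most $\sum_gw_g+\sum_vy_v$.

Conversely, root a Steiner tree at $o$ and charge each edge to its lower end. Each
$g$ is charged $w_g$, and its parent is $v_{w_g}$ for some $v\in g$. Put $y_v=5$ if
$v_5$ is in the tree, $y_v=3$ if only $v_3$ is, and $y_v=0$ otherwise. Then $y$ is a
cover. If $y_v=3$, then $v_3$ is charged $3$. If $y_v=5$, then either $v_5$ is
charged $5$, or its parent is $v_3$ and the two are charged $2+3$.

The optimum is therefore $\sum_gw_g+\tau(H)$. Since $\sum_gw_g\leq 87M$,
Proposition~\ref{prop:3} gives a gap whose ratio is at least
$(103.5-\eps)/(102+\eps)$. This tends to $69/68$.
\end{proof}

\begin{proof} \textbf{(Theorem~\ref{theo:3})}
If the taxa $i,j$ differ in $d$ characters, let
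\[
\kappa(i,j)=\min_{0\leq p\leq 1-1/r}
\Big[d\ln\frac{r-1}{p}+(k-d)\ln\frac{1}{1-p}\Big].
\]
The minimum is attained at $p=\min\{d/k,1-1/r\}$, and it is nondecreasing in $d$.
The algorithm returns a minimum spanning tree of the taxa for the Hamming distance,
with these values of $p$ on its edges. This is the Chow-Liu tree~\cite{CL68} of the
model. It is also a minimum spanning tree for $\kappa$, and its value of $\tl$ is
its total $\kappa$-weight, which we denote by $\kappa^*$.

To bound the optimum, we combine the classical tour around a Steiner tree with
Finner's inequality~\cite{Fi92}. The latter states that if $f_1,\ldots,f_n$ are
nonnegative functions of independent random variables, and each variable is an
argument of exactly two of them, then
$\expec\prod_jf_j\leq\prod_j(\expec f_j^2)^{1/2}$.

Take any $(T,\bfp)$, draw $T$ in the plane, and list its leaves in cyclic order as
$i_1,\ldots,i_n,i_{n+1}=i_1$. Every edge lies on exactly two of the paths from
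$i_j$ to $i_{j+1}$. For a character $\chi$, let $A_j$ be the event that the states
at $i_j$ and $i_{j+1}$ have difference $\chi(i_j)-\chi(i_{j+1})$. It depends only on
the increments along the $j$-th path. Hence
\[
r\,\prob[\chi\,|\,T,\bfp]=\prob\Big[\bigcap_jA_j\Big]\leq\prod_j\prob[A_j]^{1/2}.
\]
Take logarithms and sum over the characters. Each path acts as a single edge, so
\[
\tl(X;T,\bfp)\geq\frac12\sum_{j=1}^n\kappa(i_j,i_{j+1})\geq\frac{\kappa^*}{2}.
\]
Thus $\kappa^*\leq 2\tl^*(X)$. Adding $k\ln r\geq 0$ to the objective preserves the
ratio $2$, which gives the statement for $\lcal$.
\end{proof}

\end{document}
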